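\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}

\begin{document}

\title{The maximum permanent with constant line sums via stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bregman's theorem gives the maximum permanent of an $n\times n$ $(0,1)$-matrix with all row and column sums $k$ when $k$ divides $n$. Minc asked for the maximum in the remaining cases, and Merriell conjectured an answer in 1980.

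We prove a spectral stability version of Bregman's theorem with a sharp leading constant, and apply it to Minc's problem. If $n$ leaves remainder $r$ on division by $k$, we show that the maximum is $k!^{n/k}(k-r)^{-r/(2k)}$ up to an absolute constant factor, for all $n$ and $k$. We prove Merriell's conjecture, with uniqueness of the extremal matrix, when $r\le ck$ for an absolute constant $c>0$, and we disprove it when $k$ is large and $r\ge 4k/5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_n^k$ be the set of $n\times n$ $(0,1)$-matrices with $k$ ones in every row and column. We identify $A\in\Lambda_n^k$ with a $k$-regular bipartite graph on its rows $X$ and columns $Y$, so that $\per A$ counts perfect matchings. Throughout, $n\ge k$ and
\[
n=tk+r,\qquad 0\le r<k,\qquad \rho=r/k .
\]
We write $J_k$ for the $k\times k$ all-ones matrix. The following is a case of Bregman's theorem.

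\begin{theorem}[Bregman \cite{Bre}]\label{thm:bregman}
If an $n\times n$ $(0,1)$-matrix $A$ has all row sums at most $k$, then $\per A\le k!^{n/k}$. For $A\in\Lambda_n^k$, equality holds only for a direct sum of copies of $J_k$, up to row and column permutations.
\end{theorem}

This determines the maximum permanent in $\Lambda_n^k$ when $r=0$. Finding it when $r\ne0$ is one of the problems in Minc's catalogue \cite{Minc}; see the survey of Cheon and Wanless \cite{CW}. A natural construction enlarges $r$ of the blocks by one. Each of these becomes $J_{k+1}-I$, whose permanent is the derangement number $D_{k+1}$.

\begin{conj}[Merriell \cite{Mer}]\label{conj:merriell}
If $k\ge5$ and $r\le\min\{t,k-3\}$, then the maximum permanent in $\Lambda_n^k$ is $k!^{\,t-r}D_{k+1}^{\,r}$.
\end{conj}

Minc's problem is easy for $k=2$, and was solved for $k=3$ by Merriell \cite{Mer} and for $k=4$ by Bol'shakov (see \cite{CW}). Merriell made conjectures for other ranges as well, and small counterexamples to some of his conjectures are known \cite{CW}. McKay and Wanless \cite{MW} solved the problem when $n-k=2$, and when $n-k$ divides $n$ with quotient at least $5$. Wanless \cite{Wan} proved that for fixed $k$ and large $n$ a maximizer is a direct sum of bounded blocks, fewer than $k$ of which differ from $J_k$. As far as we know, for $k\ge5$ and large $n$ the maximum had not been found in any non-zero residue class.

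Our first result solves Minc's problem up to a constant factor.

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that for all $n\ge k\ge1$,
\[
C^{-1}\,k!^{n/k}(k-r)^{-r/(2k)}\le\max_{A\in\Lambda_n^k}\per A\le C\,k!^{n/k}(k-r)^{-r/(2k)} .
\]
\end{theorem}

Our second result solves it exactly for a positive proportion of the residues.

\begin{theorem}\label{thm:exact}
There is an absolute constant $c>0$ such that if $r\le\min\{t,ck\}$, then
\[
\max_{A\in\Lambda_n^k}\per A=k!^{\,t-r}D_{k+1}^{\,r}.
\]
Up to row and column permutations, the only maximizer is the direct sum of $t-r$ copies of $J_k$ and $r$ copies of $J_{k+1}-I$.
\end{theorem}

A restriction of the form $r\le ck$ is necessary, and so Conjecture~\ref{conj:merriell} as stated is false for every large $k$.

\begin{prop}\label{prop:false}
If $k$ is sufficiently large and $4k/5\le r\le t$, then some $A\in\Lambda_n^k$ has $\per A>k!^{\,t-r}D_{k+1}^{\,r}$.
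\end{prop}

We do not determine the exact maximum when $r>\min\{t,ck\}$.

The square of the number of perfect matchings of a graph is at most the permanent of its adjacency matrix (an inequality of Gibson; see \cite{AF}). Theorem~\ref{thm:exact}, applied with $2n$ in place of $n$, therefore extends to non-bipartite graphs.

\begin{cor}
If $r\le\min\{t,ck/2\}$, then the maximum number of perfect matchings in a $k$-regular graph on $2n$ vertices is $k!^{\,t-r}D_{k+1}^{\,r}$.
\end{cor}

In deducing exact results from stability we follow Davies, Jenssen, Perkins and Roberts \cite{DJPR}. They measure the slack in a local proof of an extremal inequality, integrate it over a parameter to obtain stability, and then turn stability into an exact statement. Their exact results concern orders divisible by that of the extremal graph. They also give a stability version of Bregman's theorem, with an unspecified constant depending on the degree. For Minc's problem we need the sharp dependence on the degree.

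Define the \emph{deficit} of $A\in\Lambda_n^k$ by
\[
\Delta(A)=\frac nk\log k!-\log\per A\ \ge0 .
\]
Let $P=A/k$ and $M=P^TP$. The eigenvalues $\mu_1,\dots,\mu_n$ of $M$ lie in $[0,1]$ and sum to $n/k$. For $1\le s\le k$ put
\[
\Phi_s(A)=\sum_{i=1}^n\mu_i\min\Big\{1,\frac{(1-\mu_i)k}{s}\Big\}.
\]
This vanishes exactly on direct sums of copies of $J_k$, and serves as our distance from the extremal matrix.

\begin{theorem}\label{thm:stability}
There is an absolute constant $C$ such that for all $A\in\Lambda_n^k$ and $1\le s\le k$,
\[
\Delta(A)\ge\min\Big\{s,\ \tfrac12(\log s-C)\,\Phi_s(A)\Big\}.
\]
\end{theorem}

The slack that we measure is the one in Radhakrishnan's entropy proof \cite{Rad} of Theorem~\ref{thm:bregman}. Friedgut and Kahn \cite{FK} exploited the slack in that proof to gain a power of $n$ for Hamilton cycles in tournaments, a problem since solved asymptotically by Divoux and Wang \cite{DW}. Singular values also govern McCullagh's approximation \cite{McC} to the permanent of a dense doubly stochastic matrix with a spectral gap. Our matrices may be sparse and may have no gap.

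\medskip
\noindent\textbf{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:prob} we write the deficit as an integral of relative entropies.
\item In Section~\ref{sec:stab} we bound the integrand and prove Theorem~\ref{thm:stability}.
\item In Section~\ref{sec:order} we prove Theorem~\ref{thm:order} and Proposition~\ref{prop:false}.
\item In Section~\ref{sec:exact} we prove Theorem~\ref{thm:exact}.
\item In Section~\ref{sec:open} we state two open problems.
\end{itemize}
Logarithms are natural, and all constants implied by $O(\cdot)$ are absolute.

\section{Probabilistic properties of the deficit}\label{sec:prob}

\subsection{The slack in the entropy proof}
Let $\sigma$ be a uniformly random perfect matching of $A\in\Lambda_n^k$, viewed both as a bijection $X\to Y$ and as a set of edges. For $0<\tau<1$, let $R\subseteq X$ contain each row with probability $\tau$, independently of the other rows and of $\sigma$. Put $S=\sigma(R)$.

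For $x\in R$, let $d_x=|N(x)\cap S|$ and let $U_x$ be the uniform distribution on $N(x)\cap S$. Let $Q_x$ be the law of $\sigma(x)$ given $R$ and the restriction of $\sigma$ to $X\setminus R$. The \emph{slack at scale $\tau$} is the expected total relative entropy
\[
\kappa(\tau)=\E\sum_{x\in R}\KL(Q_x\,\|\,U_x)\ \ge0 .
\]

\begin{lemma}\label{lem:integral}
$\displaystyle\Delta(A)=\int_0^1\kappa(\tau)\,\frac{d\tau}{\tau}$.
\end{lemma}

\begin{proof}
Following \cite{Rad}, give the rows independent uniform labels in $[0,1]$, and reveal $\sigma$ in decreasing order of label. Given that $x$ has label $\tau$, the set of rows with label at most $\tau$ is distributed as $R$ conditioned on $x\in R$. The chain rule for entropy gives
\[
\log\per A=\int_0^1\E\sum_{x\in R}\big(\log d_x-\KL(Q_x\|U_x)\big)\frac{d\tau}{\tau}.
\]
Given $x\in R$, we have $d_x-1\sim\Bin(k-1,\tau)$, and averaging over $\tau$ makes $d_x$ uniform on $\{1,\dots,k\}$. So the terms $\log d_x$ contribute $(n/k)\log k!$.
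\end{proof}

\subsection{Test functions}
A \emph{test function} assigns a real number $F(e)$ to each edge $e=xy$, and may depend on $R$ and $S$ but not otherwise on $\sigma$. Define
\[
\sQ(F)=\E\sum_{x\in R}F(x\sigma(x)),\qquad
\sU(F)=\E\sum_{x\in R}\frac1{d_x}\sum_{y\in N(x)\cap S}F(xy).
\]

\begin{lemma}
For every test function $F$,
\begin{align}
\sQ(F)-\sU(F)&\le\kappa(\tau)+\tfrac16\sQ(F^2)+\tfrac13\sU(F^2),\label{eq:T1}\\
|\sQ(F)-\sU(F)|&\le2\sqrt{\kappa(\tau)\big(\sQ(F^2)+\sU(F^2)\big)}.\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
We use the inequality $z\log z-z+1\ge3(z-1)^2/(2z+4)$ for $z\ge0$, familiar from the proof of Pinsker's inequality. With $V=(Q_x+2U_x)/3$ it gives
\[
\KL(Q_x\|U_x)\ge\sum_y\frac{(Q_x(y)-U_x(y))^2}{2V(y)}
\ge\sum_y\Big((Q_x(y)-U_x(y))F(xy)-\tfrac12V(y)F(xy)^2\Big).
\]
The pair $(R,S)$ is determined by the conditioning that defines $Q_x$. Summing over $x\in R$ and taking expectations therefore gives \eqref{eq:T1}. Applying \eqref{eq:T1} to the best real multiple of $F$ gives \eqref{eq:T2}.
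\end{proof}

\section{Stability}\label{sec:stab}

\subsection{The slack at one scale}
Call $A$ \emph{$s$-spread} if every set $L$ of edges satisfies
\[
\pr(L\subseteq\sigma)\le \ee^{s}(10/k)^{|L|}.
\]

\begin{prop}\label{prop:slack}
There is an absolute constant $C_0$ such that if $1\le s\le k$, $0<\tau\le1/4$ and $A\in\Lambda_n^k$ is $s$-spread, then
\[
\kappa(\tau)\ge\Big(\frac12-\tau-\frac{C_0}{\sqrt{\tau s}}\Big)\Phi_s(A).
\]
\end{prop}

We first deduce the stability theorem.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We may assume that $s>4$ and $\Delta(A)\le s$. For a matching $L$, Theorem~\ref{thm:bregman} applied to $A-V(L)$ gives
\[
\pr(L\subseteq\sigma)\le \ee^{\Delta(A)}k!^{-|L|/k}\le \ee^s(\ee/k)^{|L|}.
\]
So $A$ is $s$-spread. Now use Lemma~\ref{lem:integral}, and integrate Proposition~\ref{prop:slack} over $1/s\le\tau\le1/4$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:slack}. Write
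\[
\kappa=\kappa(\tau),\qquad\Phi=\Phi_s(A),\qquad j=\tau k,\qquad\delta=(\tau s)^{-1/2}.
\]
By taking $C_0$ large we may assume that $\delta$ is small. Then $j\ge\delta^{-2}$ is large.

\subsection{Choosing a test function}
Write $\one_x$, $\one_y$, $\one_R$, $\one_S$ for indicator vectors. For an edge $e=xy$ define two vectors in $\mathbb R^Y$:
\[
w_e=\one_y-P^T\one_x,\qquad v_e=M\one_y-P^T\one_x .
\]
Since $P$ is doubly stochastic,
\begin{equation}\label{eq:cov}
\frac1k\sum_ew_ew_e^T=I-M,\qquad\frac1k\sum_ev_ev_e^T=M(I-M),\qquad\sum_{e\in\sigma}v_e=0 .
\end{equation}
Let $f$ be the matrix obtained by applying the function $\mu\mapsto1/\max\{1-\mu,s/k\}$ to $M$. It commutes with $M$, and in the positive semidefinite order
\[
I\preceq f\preceq(k/s)I,\qquad f(I-M)\preceq I,\qquad f-I\preceq Mf .
\]
Put $q_e=\langle v_e,fv_e\rangle$ and $T(e,e')=\langle w_e,fv_{e'}\rangle$.

\begin{lemma}\label{lem:linalg}
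The following hold.
\begin{enumerate}
\item $\frac1k\sum_eq_e=\Phi$, $0\le q_e\le4/s$ and $|T(e,e')|\le6/s$.
\item $\frac1k\sum_eT(e,e')^2\le q_{e'}$ and $\frac1k\sum_{e'}T(e,e')^2\le4/s$.
\item $\frac1k\sum_{e:\,e\cap e'\ne\emptyset}T(e,e')^2=O(q_{e'}/s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rows and columns of $P$ have Euclidean norm $k^{-1/2}$, so $\|v_e\|^2$ and $\|Pw_e\|^2$ are at most $4/k$. Hence $q_e\le4/s$ and $\langle w_e,Mfw_e\rangle\le4/s$. The identity in (1) and both bounds in (2) now follow from \eqref{eq:cov} and $f(I-M)\preceq I$. By Cauchy--Schwarz for the form $f-I$,
\begin{equation}\label{eq:smooth}
\big(T(e,e')-\langle w_e,v_{e'}\rangle\big)^2\le\langle w_e,Mfw_e\rangle\,q_{e'}\le4q_{e'}/s .
\end{equation}
As $\|w_e\|_1\le2$ and $\|v_{e'}\|_\infty\le1/k$, this gives $|T(e,e')|\le6/s$.

For (3), let $e'=x'y'$ and $v=v_{e'}$. The numbers $\langle w_{x'y},v\rangle$ are the deviations of $v$ from its mean on $N(x')$, so their squares sum to at most $\|v\|^2$. Since $v(y')=0$, we have $\langle w_{xy'},v\rangle=-(Pv)(x)$, and these squares also sum to at most $\|v\|^2$. Finally $\|v\|^2\le q_{e'}$, and \eqref{eq:smooth} completes the proof.
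\end{proof}

For $e'\in\sigma$, let $\xi_{e'}$ indicate that the row of $e'$ lies in $R$. Our main test function is
\begin{equation}\label{eq:u}
u(e)=\langle w_e,h\rangle=\frac1\tau\sum_{e'\in\sigma}(\xi_{e'}-\tau)\,T(e,e'),
\qquad\text{where } h=\frac1\tau f\big(M\one_S-P^T\one_R\big).
\end{equation}
Informally, $h$ detects the columns for which the remaining rows compete least, and the true matching must favor those columns. The first expression shows that $u$ depends only on $(R,S)$. The second shows that, given $\sigma$, it is a sum of independent variables.

It is convenient to set $\sW(F)=\sU(d_xF/j)$. For $e=xy$, let $\E_e$ denote expectation given $\sigma$ and the event $\{x\in R,\ y\in S\}$. This event fixes $\xi_{e'}=1$ on the edges $e'\in\sigma$ that meet $e$. There is one such edge if $e\in\sigma$, and there are two otherwise. Thus
\begin{equation}\label{eq:QW}
\sQ(F)=\tau\,\E\sum_{e\in\sigma}\E_eF(e),\qquad
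\sW(F)=\frac{\sQ(F)}j+\frac\tau k\,\E\sum_{e\notin\sigma}\E_eF(e).
\end{equation}
Under $\E_e$, the law of $d_x$ is $1+\Bin(k-1,\tau)$ or $2+\Bin(k-2,\tau)$. Finally, put
\[
\Gamma=\E\sum_{e\in\sigma}q_e,\qquad\Xi=\kappa+\Phi+\Gamma .
\]

\subsection{Proof of Proposition~\ref{prop:slack}}
We show that $\Gamma$ is almost as large as $\Phi$, and that it controls the first two moments of a slight reweighting of $u$.

\begin{claim}\label{cl:Gamma}
$\Gamma\ge\Phi-O(\delta\,\Xi)$.
\end{claim}

\begin{proof}
Take $F(e)=d_xq_e/j$. By \eqref{eq:QW} and Lemma~\ref{lem:linalg}(1),
\[
\sU(F)=\sW(q)\ge\tau\Phi,\qquad\sQ(F)\le(1+1/j)\tau\Gamma,\qquad
\sQ(F^2)+\sU(F^2)=O\big(\tau(\Phi+\Gamma)/s\big).
\]
Apply \eqref{eq:T2} and divide by $\tau$.
\end{proof}

The weight in the next claim is chosen to make the first moment exact.

\begin{claim}\label{cl:linear}
Let $g=d_x(2j+2-3\tau-d_x)/j^2$. Then $\sQ(gu)-\sU(gu)=(1-\tau)\Gamma$.
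\end{claim}

\begin{proof}
Condition on $\sigma$, and label rows and columns so that $\sigma$ is the identity. Put $H_i=fv_{ii}$ and $\omega_x=(2j+2-3\tau-d_x)/j^2$, so that $h=\tau^{-1}\sum_i(\xi_i-\tau)H_i$. We must compute the expectation of
\[
\sum_{x,y}A_{xy}\,\xi_x\xi_y\,\omega_x\big(h(x)-h(y)\big).
\]
Let $y\in N(x)\setminus\{x\}$. Given $\xi_x=\xi_y=1$, the mean of $\omega_x$ is $(j-\tau)/j^2$, and its covariance with any other $\xi_i$ is $-A_{xi}\tau(1-\tau)/j^2$. Hence for all $i$,
\[
\E\big[\xi_x\xi_y\,\omega_x(\xi_i-\tau)\big]=\frac{\tau(1-\tau)}{k}\big(\one_{i=x}+\one_{i=y}-P_{xi}\big).
\]
The required expectation is therefore $1-\tau$ times
\[
\sum_{x,y}P_{xy}\Big(H_x(x)-H_x(y)+H_y(x)-H_y(y)-\sum_iP_{xi}\big(H_i(x)-H_i(y)\big)\Big).
\]
After summation the first and fourth terms cancel, as do the third and fifth. What remains is $\sum_i\langle M\one_i-P^T\one_i,H_i\rangle=\sum_{e\in\sigma}q_e$.
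\end{proof}

\begin{claim}\label{cl:weights}
If $G$ is a function of $d_x$ with $\E_e(G-1)^2=O(1/j)$, then
\[
\E_e[Gu(e)^2]=(1+O(\delta))\,\E_eu(e)^2 .
\]
\end{claim}

\begin{proof}
Put $G'=|G-1|$. Let $\mathcal I$ index the unfixed variables $\xi_{e'}$ that contribute to $d_x$, and let $Z$ be their sum. Decompose $u(e)=u_0+u_1+u_2$ orthogonally, where $u_0$ is independent of the variables in $\mathcal I$, $u_1$ is a multiple of $Z-\E_eZ$, and $u_2=\sum_{i\in\mathcal I}b_i\xi_i$ with $\sum b_i=0$. The variance formula for sampling without replacement gives
\[
\E_e[u_2^2\mid Z]\le\frac Z{|\mathcal I|}\sum_i b_i^2\le\frac{2Z}{\E_eZ}\,\E_eu_2^2 .
\]
Also $\E_eZ^2=O((\E_eZ)^2)$ and $\E_eu_1^4=O((\E_eu_1^2)^2)$, since $j$ is large. By Cauchy--Schwarz, $\E_e[G'u_i^2]=O\big((\E_eG'^2)^{1/2}\,\E_eu_i^2\big)$ for $i=0,1,2$. Summing over $i$ proves the claim.
\end{proof}

The claim applies to $\min\{1,d_x/j\}$. It also applies to $g^2$ and $jg^2/d_x$, which are polynomials in $d_x/j$ with bounded coefficients and with value $1+O(1/j)$ at $d_x=j$.

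Let $N_e=\sum_{e'\in\sigma}T(e,e')^2$. By \eqref{eq:u}, under $\E_e$ the variable $u(e)$ has
\begin{equation}\label{eq:meanvar}
\text{mean }\ \frac{1-\tau}\tau\sum_{e'\in\sigma:\,e'\cap e\ne\emptyset}T(e,e')=O(\delta^2)
\qquad\text{and variance at most }N_e/\tau ,
\end{equation}
and each independent summand is $O(\delta^2)$ in absolute value.

\begin{claim}\label{cl:fourth}
$\sQ(u^4)+\sW(u^4)=O(\delta^2)\big(\sQ(u^2)+\sW(u^2)+\Phi\big)$.
\end{claim}

\begin{proof}
By \eqref{eq:meanvar}, $\E_eu(e)^4=O(\delta^4+N_e/\tau)\,\E_eu(e)^2$. This is $O(\delta^2)\E_eu(e)^2$ when $N_e\le324/s$, and is $O(N_e^2/\tau^2)$ otherwise. By \eqref{eq:QW}, it suffices to show that
\begin{equation}\label{eq:tail}
\sum_e\E\Big[\Big(\one_{e\in\sigma}+\frac1k\Big)N_e^2\,\one_{N_e>324/s}\Big]=O(\Phi/s).
\end{equation}
Fix $e$ and put $Z=\frac{s^2}{36}\sum_{e'\in\sigma\setminus\{e\}}T(e,e')^2$, a sum of terms in $[0,1]$. If $N_e>324/s$, then $Z>9s-1\ge8s$, and so
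\[
N_e^2=O(s^{-4}Z^2)=O(s^{-4}\ee^{-4s})\,Z\ee^Z .
\]
The function $(\one_{e\in\sigma}+1/k)Z\ee^Z$ is a multilinear polynomial in the edge indicators with non-negative coefficients. As $A$ is $s$-spread, its expectation is at most $\ee^s$ times its expectation when the indicators are independent with mean $10/k$.

In that model $Z$ has mean
\[
\lambda\le\frac{10s^2}{36k}\sum_{e'}T(e,e')^2\le\frac{10s}9
\]
by Lemma~\ref{lem:linalg}(2), and $Z\ee^Z$ has mean at most $\ee\lambda\,\ee^{(\ee-1)\lambda}\le\ee\lambda\,\ee^{2s}$. So the summand in \eqref{eq:tail} is $O\big(s^{-2}k^{-2}\sum_{e'}T(e,e')^2\big)$. Finally, $k^{-2}\sum_{e,e'}T(e,e')^2\le\Phi$ by Lemma~\ref{lem:linalg}.
\end{proof}

\begin{claim}\label{cl:second}
Both $\sQ(u^2)$ and $\sW(u^2)$ are at most $\Gamma+O(\delta\,\Xi)$.
\end{claim}

\begin{proof}
By \eqref{eq:QW}, \eqref{eq:meanvar} and Lemma~\ref{lem:linalg}(2) and (3),
\begin{align*}
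\sW(u^2)&\le\frac{\sQ(u^2)}j+\E\sum_{e'\in\sigma}\Big(\frac1k\sum_eT(e,e')^2+\frac2{\tau k}\sum_{e:\,e\cap e'\ne\emptyset}T(e,e')^2\Big)\\
&\le\delta^2\sQ(u^2)+(1+O(\delta^2))\Gamma .
\end{align*}
Now take $F=\min\{1,d_x/j\}u^2$. We have $\sU(F)\le\sW(u^2)$, $\sU(F^2)\le\sW(u^4)$ and $\sQ(F^2)\le\sQ(u^4)$. By \eqref{eq:T2} and Claims~\ref{cl:weights} and~\ref{cl:fourth},
\[
\sQ(u^2)\le\sW(u^2)+O(\delta)\big(\kappa+\Phi+\sQ(u^2)+\sW(u^2)\big).
\]
As $\delta$ is small, the two inequalities imply the claim.
\end{proof}

To finish, apply \eqref{eq:T1} to $gu$. By Claims~\ref{cl:linear}, \ref{cl:weights} and~\ref{cl:second},
\[
(1-\tau)\Gamma\le\kappa+\tfrac16\sQ(g^2u^2)+\tfrac13\sW(jg^2u^2/d_x)\le\kappa+\tfrac12\Gamma+O(\delta\,\Xi).
\]
Since $\tau\le1/4$ and $\delta$ is small, this gives $\Gamma=O(\kappa+\Phi)$, and hence $\Xi=O(\kappa+\Phi)$. With Claim~\ref{cl:Gamma} it then gives
\[
\kappa\ge(\tfrac12-\tau)\Phi-O(\delta)(\kappa+\Phi).
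\]
Rearranging proves Proposition~\ref{prop:slack}. \qed

\section{From stability to the order of magnitude}\label{sec:order}

The remainder $r$ forces every matrix in $\Lambda_n^k$ away from the extremal one.

\begin{lemma}\label{lem:frac}
If $A\in\Lambda_n^k$ and $1\le s\le k-r$, then $\Phi_s(A)\ge\rho$.
\end{lemma}

\begin{proof}
The function $\phi(\mu)=\min\{\mu,\mu(1-\mu)k/s\}$ is concave on $[0,1]$ and vanishes at both ends. So the minimum of $\sum_i\phi(\mu_i)$ over the polytope $\{\mu\in[0,1]^n:\sum_i\mu_i=t+\rho\}$ is attained at a vertex. A vertex has at most one fractional coordinate, and the value there is $\phi(\rho)=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The case $r=0$ is Theorem~\ref{thm:bregman}, so let $r\ge1$ and $s=k-r$. Theorem~\ref{thm:stability}, Lemma~\ref{lem:frac} and $\Delta\ge0$ give
\begin{equation}\label{eq:lower}
\Delta(A)\ge\frac r{2k}\big(\log(k-r)-C\big)\qquad\text{for all }A\in\Lambda_n^k,
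\end{equation}
which is the upper bound on the permanent.

For the lower bound, take any $E\in\Lambda_k^s$ and let
\[
B=\begin{pmatrix}J_{k\times r}&E\\0&J_{r\times k}\end{pmatrix}\in\Lambda_{k+r}^k .
\]
Then $\per B$ is $r!^2$ times the number of matchings of size $s$ in $E$. Friedland \cite{Fri} proved that the permanents of the $s\times s$ submatrices of a $k\times k$ doubly stochastic matrix sum to at least $\binom ks^2s!/k^s$. Applying this to $E/s$ gives $\per B\ge k!^2(s/k)^s/s!$. By Stirling's bounds,
\begin{equation}\label{eq:example}
\Delta(B)\le\frac12\log(2\pi s)-\frac{1-\rho}2\log(2\pi k)+\frac1{12s}\le\frac\rho2\log s+O(1).
\end{equation}
Adding $t-1$ copies of $J_k$ as direct summands does not change the deficit.
\end{proof}

Merriell's matrix has deficit $\gamma r$, where
\begin{equation}\label{eq:gamma}
\gamma=\Delta(J_{k+1}-I)=\frac{\log(2\pi k)-2}{2k}+O(k^{-2}).
\end{equation}
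Here we used $D_{k+1}=(k+1)!/\ee+O(1)$.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
By \eqref{eq:example} and \eqref{eq:gamma},
\[
\gamma r-\Delta(B)\ge-\tfrac12\log(1-\rho)-\rho-\frac1{12s}-O(1/k).
\]
For $\rho\ge4/5$ we have $-\frac12\log(1-\rho)-\rho>0.004$, which suffices if $s\ge100$ and $k$ is large. If $s<100$, the first term tends to infinity with $k$.
\end{proof}

\section{From stability to the exact maximum}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. Choose a small absolute constant $\eta>0$, and then choose $c>0$ small in terms of $\eta$. By Theorem~\ref{thm:bregman} we may assume that $1\le r\le ck$, so $k\ge1/c$ is large. Fix a maximizer $A\in\Lambda_n^k$. Comparison with Merriell's matrix gives
\begin{equation}\label{eq:budget}
\Delta(A)\le\gamma r\le\frac\rho2\log(2\pi k).
\end{equation}
The proof has three steps.
\begin{description}
\item[Blocks] Stability splits $A$ into nearly complete blocks joined by few edges.
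\item[Cross edges] Removing those edges and repairing the blocks increases the permanent.
\item[A single block] A block of order $k+z$ with $z\ge2$ has a larger deficit than $z$ copies of $J_{k+1}-I$.
\end{description}

\subsection{Blocks}
We first improve the spread of $A$, so that Proposition~\ref{prop:slack} can be used with a bounded value of $s$.

\begin{lemma}\label{lem:spread}
$A$ is $1$-spread.
\end{lemma}

\begin{proof}
Let $L$ be a matching of size $\ell\ge1$. In $A-V(L)$ the row degrees fall short of $k$ by a total of some $a\le\ell k$, and the column degrees fall short by the same total. Add $\ell$ disjoint copies of $J_k$, delete a matching of size $a$ from them, and join each of its $2a$ endpoints to an old vertex so as to restore all degrees to $k$. The result is a matrix $A'\in\Lambda^k_{n-\ell+\ell k}$ with
\[
\per A'\ge D_k^\ell\per(A-V(L))\ge(k!/3)^\ell\per(A-V(L)).
\]
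We have $\Delta(A')\ge\frac{r-\ell}{2k}(\log k-C-1)$. This follows from \eqref{eq:lower} if $\ell\le r$, and is trivial otherwise. Using \eqref{eq:budget},
\[
\pr(L\subseteq\sigma)\le3^\ell k!^{-\ell/k}\ee^{\Delta(A)-\Delta(A')}
\le\ee^{O(\rho)}\Big(\frac{3\ee\,k^{1/(2k)}}k\Big)^\ell\le\ee\Big(\frac{10}k\Big)^\ell .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:blocks}
The vertices of $A$ can be partitioned into blocks $X_i\cup Y_i$ with $|X_i|=|Y_i|=k+z_i$ and $0\le z_i\le20\eta k$, so that at most $\eta k$ edges join different blocks.
\end{lemma}

\begin{proof}
Let $s_0\ge1$ be an absolute constant with $C_0(s_0/8)^{-1/2}\le1/8$. In Lemma~\ref{lem:integral}, apply Proposition~\ref{prop:slack} with $s=k/2$ for $2/k\le\tau\le1/8$, and with $s=s_0$ for $1/8\le\tau\le1/4$. Both uses are allowed by Lemma~\ref{lem:spread}. Since $\Phi_{k/2}(A)\ge\rho$, we get
\[
\Delta(A)\ge\frac\rho2\log k-O(\rho)+\frac{\log2}8\,\Phi_{s_0}(A).
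\]
By \eqref{eq:budget}, $\Phi_{s_0}(A)=O(\rho)$. As $\rho$ is small, no eigenvalue $\mu_i>1/2$ can have $(1-\mu_i)k\ge s_0$. If $\Pi$ is the orthogonal projection onto the eigenspaces of $M$ with eigenvalue greater than $1/2$, it follows that
\begin{equation}\label{eq:traces}
\tr\big((I-\Pi)M\big)=O(\rho),\qquad\tr\big(\Pi(I-M)\big)=O(\rho/k).
\end{equation}
Both matrices in \eqref{eq:traces} are positive semidefinite, $\Pi=M-(I-\Pi)M+\Pi(I-M)$, and $M_{yy}=1/k$. Hence every column $y$ has $\Pi_{yy}\le(1+\eta)/k$. Also, all but $O(\rho k/\eta)\le\eta k$ columns are \emph{good}, meaning that $\Pi_{yy}\ge(1-\eta)/k$.

Place each column $y$ at the point $\Pi\one_y$ and each row $x$ at the point $\Pi P^T\one_x$. The edge $e$ then has length $\|\Pi w_e\|$, and $\sum_e\|\Pi w_e\|^2=O(\rho)$ by \eqref{eq:cov} and \eqref{eq:traces}. Delete the edges of length greater than $\eta/\sqrt k$, of which there are $O(\rho k/\eta^2)\le\eta k$. The remaining graph has minimum degree at least $(1-\eta)k$. Let the blocks be its components.

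Each block contains a good column $y_0$. If a column $y$ is within graph distance $6$ of $y_0$ in the remaining graph, then
\[
\Pi_{y_0y}=\langle\Pi\one_{y_0},\Pi\one_y\rangle\ge(1-8\eta)/k .
\]
Since $\sum_y\Pi_{y_0y}^2=\Pi_{y_0y_0}\le(1+\eta)/k$, there are at most $(1+20\eta)k$ such columns. A row at distance $5$ from $y_0$ and a row at distance $1$ would have disjoint neighborhoods, giving $2(1-\eta)k$ such columns. So no row is at distance $5$, and $|Y_i|\le(1+20\eta)k$.

Counting edges from both sides gives $\big|k|X_i|-k|Y_i|\big|\le\eta k$, so $|X_i|=|Y_i|$. Finally $|X_i|>\eta k$, so some row of $X_i$ has all of its $k$ neighbors in $Y_i$, and $z_i\ge0$.
\end{proof}

\subsection{Cross edges}
We need a standard switching estimate.

\begin{lemma}\label{lem:minors}
Let $m$ be large, and let $H$ be a bipartite graph with parts of size $m$ and minimum degree at least $0.99m$. For every row $x$ and column $y$,
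\[
\frac{0.9}m\le\frac{\per(H-x-y)}{\per H}\le\frac{1.1}m .
\]
\end{lemma}

\begin{proof}
Put $p=\per(H-x-y)$. In a perfect matching of $H-x-y$, at least $0.98m-1$ edges $x'y'$ can be replaced by $xy'$ and $x'y$. This operation is injective, so $(0.98m-1)p\le\per H$.

Conversely, a perfect matching of $H$ that avoids $xy$ contains edges $xy_1$ and $x_1y$. For at least $0.98m-2$ of its other edges $x_2y_2$, the three edges can be replaced by $x_1y_2$ and $x_2y_1$. Each perfect matching of $H-x-y$ arises at most $m^2$ times, so $(0.98m-2)(\per H-p)\le m^2p$.
\end{proof}

Let $b\le\eta k$ be the number of \emph{cross edges}, those joining different blocks.

\begin{lemma}\label{lem:cross}
There are matrices $B_i\in\Lambda^k_{k+z_i}$ with $\per A\le\ee^{-b/(4k)}\prod_i\per B_i$.
\end{lemma}

\begin{proof}
Let $H_i$ be the graph induced on the $i$th block. Lemma~\ref{lem:minors} applies to every graph considered below, since $\eta$ is small.

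Let $L$ be the set of cross edges in a perfect matching. It meets $X_i$ and $Y_i$ equally often for each $i$, and in particular $|L|\ne1$. Deleting the endpoints of $L$ one pair at a time shows that at most $(2/k)^{|L|}\prod_i\per H_i$ perfect matchings have this set of cross edges. Hence
\begin{equation}\label{eq:crosssum}
\per A\le\Big(1+\sum_{\ell\ge2}\frac{(2b/k)^\ell}{\ell!}\Big)\prod_i\per H_i\le\ee^{4b^2/k^2}\prod_i\per H_i .
\end{equation}

We now make each $H_i$ $k$-regular. If it is not, choose a row $x$ and a column $y$ of degree less than $k$. If $x$ has a non-neighbor of degree less than $k$, add that edge. Otherwise $x$ has a non-neighbor $y'$ of degree $k$, and $y'$ has a neighbor $x'$ that is not adjacent to $y$. In this case add $xy'$ and $x'y$, and delete $x'y'$.

Either step adds one edge overall and leaves all degrees at most $k$. By Lemma~\ref{lem:minors}, with $m=k+z_i\le1.1k$, it multiplies the permanent by at least
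\[
(1+0.9/m)^2(1-1.1/m)\ge\ee^{1/(2k)} .
\]
After $b$ steps in all we reach regular graphs $B_i$, with $\prod_i\per H_i\le\ee^{-b/(2k)}\prod_i\per B_i$. Combine this with \eqref{eq:crosssum} and $b\le k/16$.
\end{proof}

\subsection{A single block}
The expansion below is the one used by McCullagh \cite{McC}; see also Godsil and McKay \cite{GM} for expansions of such permanents. We give a proof because we need an error term that is uniform for $2\le z\le20\eta k$.

\begin{lemma}\label{lem:block}
If $B\in\Lambda^k_{k+z}$ and $2\le z\le20\eta k$, then
\[
\Delta(B)=\gamma z+\frac{z(z-1)}{4k^2}+O\big((z/k)^{5/2}\big)>\gamma z .
\]
\end{lemma}

\begin{proof}
Put $m=k+z$ and $\theta=z/k$, and note that $1/k\le\theta$. Let $E=B/k-J_m/m$. This matrix has zero line sums, its entries are at most $1/k$ in absolute value, and each line has $\ell^1$-norm at most $2\theta$. Direct calculation gives
\[
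\sum_{x,y}|E_{xy}|=2z,\qquad\sum_{x,y}E_{xy}^2=\theta,\qquad\sum_{x,y}E_{xy}^3=-\frac\theta k+O(\theta^3).
\]
Let $p_\ell$ be the sum of the permanents of all $\ell\times\ell$ submatrices of $E$. Expanding $\per(J_m/m+E)$,
\begin{equation}\label{eq:expand}
\per B=m!\Big(\frac km\Big)^m\sum_{\ell=0}^m\frac{m^\ell(m-\ell)!}{m!}\,p_\ell .
\end{equation}
The coefficient of $p_\ell$ in the sum is at most $\ee^\ell$.

The indicator that a map $\phi$ on $[\ell]$ is injective equals $\sum_{\alpha\in S_\ell}\sgn(\alpha)\one_{\phi\circ\alpha=\phi}$. Therefore
\[
\ell!\,p_\ell=\sum_{\alpha,\beta\in S_\ell}\sgn(\alpha\beta)Z(\alpha,\beta),\qquad
Z(\alpha,\beta)=\sum_{\phi\circ\alpha=\phi}\ \sum_{\psi\circ\beta=\psi}\ \prod_{i=1}^\ell E_{\phi(i)\psi(i)} .
\]
If $\alpha$ or $\beta$ has a fixed point, then $Z(\alpha,\beta)=0$, since the line sums vanish.

In general, form the bipartite multigraph whose vertices are the cycles of $\alpha$ and of $\beta$, with an edge for each $i\in[\ell]$ joining the two cycles that contain $i$. The sum $Z(\alpha,\beta)$ factors over its components. For a component with $v\ge2$ vertices and $l$ edges, use the $\ell^1$-bound along a spanning tree and the bound $1/k$ on the other edges. The factor is then at most
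\begin{equation}\label{eq:component}
m(2\theta)^{v-1}k^{-(l-v+1)}\le q^vk^{-l}
\end{equation}
in absolute value, where $q=2k\sqrt\theta$.

The sum of $q^{\#\text{cycles}}$ over the derangements of $[\ell]$ is $\ell!$ times the coefficient of $\zeta^\ell$ in $\exp(q\sum_{i\ge2}\zeta^i/i)$. It is thus at most $\ell!\,\zeta^{-\ell}\ee^{q\zeta^2}$ for $0<\zeta\le1/2$. If $\ell\le q/4$, we take $\zeta=\sqrt{\ell/q}$ and obtain
\[
|p_\ell|\le k^{-\ell}\ell!\,(q/\ell)^\ell\ee^{2\ell}\le(2\ee^2\sqrt\theta)^\ell .
\]
If $\ell>q/4$, then $|p_\ell|\le(2z)^\ell/\ell!\le(4\ee\sqrt\theta)^\ell$. So the terms with $\ell\ge5$ contribute $O(\theta^{5/2})$ to the sum in \eqref{eq:expand}.

The first terms are
\[
p_0=1,\qquad p_1=0,\qquad p_2=\frac\theta2,\qquad p_3=-\frac{2\theta}{3k}+O(\theta^3),\qquad p_4=\frac{\theta^2}8+O(\theta^3).
\]
For $p_4$, the three pairs in which $\alpha=\beta$ is a double transposition each have $Z=\theta^2$. Every other pair of derangements gives a connected multigraph, and contributes $O(\theta^3)$ by the left side of \eqref{eq:component}. The logarithm of the sum in \eqref{eq:expand} is therefore $\theta/2-\theta/(6k)+O(\theta^{5/2})$.

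By Stirling's formula,
\[
\log\frac{m!\,(k/m)^m}{k!}=z(\log k-1)+\frac12\log(1+\theta)-\frac\theta{12k}+O(\theta^3).
\]
It follows that
\begin{align*}
\log\frac{\per B}{k!}&=z(\log k-1)+\theta-\frac{\theta^2}4-\frac\theta{4k}+O(\theta^{5/2}),\\
z\log\frac{D_{k+1}}{k!}&=z(\log k-1)+\theta-\frac\theta{2k}+O(\theta^3).
\end{align*}
The second line minus the first is $\Delta(B)-\gamma z$, which proves the formula. The strict inequality holds because $z(z-1)/(4k^2)\ge\theta^2/8$ and $\theta\le20\eta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
If $z_i=0$ then $B_i=J_k$, and if $z_i=1$ then $B_i$ is a permuted copy of $J_{k+1}-I$. In both cases $\Delta(B_i)=\gamma z_i$. The sum $\sum_iz_i$ is non-negative and congruent to $r$ modulo $k$, so it is at least $r$. By \eqref{eq:budget} and Lemmas~\ref{lem:cross} and~\ref{lem:block},
\[
\gamma r\ge\Delta(A)\ge\frac b{4k}+\sum_i\Delta(B_i)\ge\frac b{4k}+\gamma\sum_iz_i\ge\gamma r .
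\]
Equality holds throughout, and $\gamma>0$. Hence $b=0$, every $z_i$ is $0$ or $1$, and exactly $r$ of them equal $1$. Thus $A$ is Merriell's matrix, up to row and column permutations. \qed

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:exact} and Proposition~\ref{prop:false} leave open where Merriell's construction ceases to be optimal. Is there a constant $\rho^*$ such that, for large $k$ and $t\ge r$, it is optimal when $\rho\le\rho^*-o(1)$ and not when $\rho\ge\rho^*+o(1)$? If so, then $c\le\rho^*\le4/5$.

The matrices that beat it in Proposition~\ref{prop:false} have just one block other than $J_k$. Does every maximizer have this form when $k$ is large and $r\ge4k/5$? A positive answer would reduce Minc's problem for these residues to the orders $n<2k$.

\end{document}
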